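\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage{tikz-cd}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}[1]{\mathsf{#1}}
\allowdisplaybreaks[1]

\title{A quiver with infinitely many maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

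\begin{document}
\begin{abstract}
The number of maximal green sequences is known to be finite for quivers
mutation equivalent to a Dynkin or an affine quiver. We show that in general
it can be infinite. A quiver with twenty vertices, which comes from a
triangulated torus with five holes, has a maximal green sequence of every
length at least thirty. Hence a gentle algebra can have finite maximal
chains of torsion classes of unbounded length, and these chains pass through
infinitely many full-dimensional TF equivalence classes. More generally,
every marked surface of positive genus with at least five boundary components
has a triangulation with infinitely many maximal green sequences.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Keller introduced maximal green sequences in order to compute refined
Donaldson--Thomas invariants: each such sequence of quiver mutations writes
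the invariant as a finite product of quantum dilogarithms \cite{Keller}.
The same sequences describe finite BPS spectra in gauge theory \cite{ACC}.
Much of the later work, surveyed in \cite{KD}, concerns their existence.
Muller showed that existence is not invariant under mutation \cite{Muller},
and Mills decided it for quivers of finite mutation type \cite{Mills}.

Stability gives these sequences a geometric meaning. The real Grothendieck
group of a finite-dimensional algebra is divided into TF equivalence classes,
on which the semistable torsion pairs are constant. The classes of full
dimension are the chambers, and they correspond to the functorially finite
torsion classes \cite{Asai,BST}. A maximal green sequence is a finite
increasing path of adjacent chambers from the zero torsion class to the whole
module category. Such a path has to avoid the region outside the
$g$-vector fan. The TF classes in that region were studied by Asai and Iyama
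\cite{AI}, and Yan and Zhu recently showed that they can be larger than
canonical decomposition predicts \cite{YZ}. Here we ask in how many ways a
path can get around this region.

A quiver may have arbitrarily long green sequences for a simple reason. For
the Kronecker quiver there is an infinite one, whose chambers converge to the
wall of the regular modules. None of its nonempty initial segments can be
completed, however, and this quiver has only one maximal green sequence.
Br\"ustle, Dupont and P\'erotin proved that the number of maximal green
sequences is finite for quivers of finite cluster type, for affine quivers,
and for acyclic quivers with at most three vertices \cite{BDP}. Br\"ustle,
Hermes, Igusa and Todorov extended this to all quivers mutation equivalent to
an affine quiver \cite{BHIT}. These results leave the following question,
which to our knowledge has remained open.

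\begin{question}\label{q:finite}
Does every quiver without loops and $2$-cycles have only finitely many
maximal green sequences? Equivalently, are their lengths bounded?
\end{question}

We answer it in the negative. For $a,b\in\Z/5$, consider the following quiver
with a degree in $\Z/5$ attached to each arrow:
\begin{equation}\label{eq:base}
\begin{tikzcd}[column sep=huge,row sep=huge]
 p \arrow[r,shift left,"0"] \arrow[r,shift right,"a"']
 & q \arrow[dl,"0" near end] \arrow[d,"0"] \\
 r \arrow[u,"0"] \arrow[r,"b"']
 & s \arrow[ul,"-a"' near start]
\end{tikzcd}
\end{equation}
Let $\Gamma(a,b)$ be its covering quiver. The vertices are
$p_v,q_v,r_v,s_v$ for $v\in\Z/5$, and an arrow $i\to j$ of degree $d$ gives
the five arrows $i_v\to j_{v+d}$. Thus the arrows of $\Gamma(a,b)$ form ten
oriented triangles and five further arrows:
\begin{equation}\label{eq:triangles}
 p_v\to q_v\to r_v\to p_v,\qquad
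 p_v\to q_{v+a}\to s_{v+a}\to p_v,\qquad
 r_v\to s_{v+b}.
\end{equation}
Fix an algebraically closed field $k$, and put
\[
 \Gamma=\Gamma(1,-1),\qquad A=k\Gamma/I,
\]
where $I$ is generated by the paths of length two contained in one of these
ten triangles.

The quiver \eqref{eq:base} is the quiver, in the sense of \cite{FST}, of a
triangulated torus with one boundary component and one marked point. Both of
its triangles have total degree zero, so the degrees define a fivefold cyclic
covering of this surface. The boundary is a commutator and therefore lifts to
five circles. Hence $\Gamma$ is the quiver of a triangulated torus $\Sigma$
with five boundary components, each carrying one marked point. The algebra $A$
is its Jacobian algebra, which is finite-dimensional and gentle
\cite{ABCP,LF}.

\begin{maintheorem}\label{thm:main}
The quiver $\Gamma$ has a maximal green sequence of length $L$ for every
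$L\geq30$. Consequently, the lattice of torsion classes of the gentle algebra
$A$ has a finite maximal chain of every length $L\geq30$, and infinitely many
chambers of $A$ lie on maximal green sequences.
\end{maintheorem}

By Keller's theorem, the Donaldson--Thomas invariant of $\Gamma$ is then a
product of exactly $L$ quantum dilogarithms for every $L\geq30$. The
phenomenon is common among cluster algebras from surfaces.

\begin{maintheorem}\label{thm:surfaces}
Let $S$ be a connected marked surface of positive genus with at least five
boundary components. The number of punctures is arbitrary, and so is the
positive number of marked points on each boundary component. Then $S$ has a
triangulation whose quiver has maximal green sequences of all sufficiently
large lengths.
\end{maintheorem}

These quivers have oriented cycles and are of finite mutation type. We do not
decide Question~\ref{q:finite} for wild acyclic quivers.

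The proof lengthens a maximal green sequence by local replacements. One of
them is the pentagon move, an instance of the polygonal deformations of
Garver and McConville \cite{GM} and of Hermes and Igusa \cite{HI}. The other
uses the covering: the double arrow in \eqref{eq:base} lifts to a cycle of
length ten, and this cycle has maximal green sequences that do not come from
the Kronecker quiver. Six replacements turn a certain word of mutations into
a longer word that contains the original one. The outcome is analogous to the
arbitrarily long positive factorizations in mapping class groups found in
\cite{BV,DKP}, but those results are not used.

Section~\ref{sec:family} computes the mutations of the quivers $\Gamma(a,b)$
and gives a first maximal green sequence. Section~\ref{sec:cycles} constructs
the long sequences for alternating cycles. The self-reproducing word appears
in Proposition~\ref{prop:reproduce}, and Theorem~\ref{thm:main} follows at
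the end of Section~\ref{sec:word}. Theorem~\ref{thm:surfaces} is deduced in
Section~\ref{sec:surfaces}. We first fix conventions and state the known
results that we need.

\subsection{Green sequences}

Quivers are finite and have no loops or $2$-cycles. We write $b_{ij}$ for the
number of arrows $i\to j$ minus the number of arrows $j\to i$. The framed
quiver of $\Delta$ has an additional frozen vertex $i'$ and an arrow
$i'\to i$ for each vertex $i$. After a sequence of mutations at nonfrozen
vertices, the $c$-vector of a vertex $j$ is $c_j=(b_{i'j})_i$. It is nonzero,
and either $c_j\geq0$ or $c_j\leq0$ \cite{DWZ}. The vertex is green in the
first case and red in the second. Mutation at a green vertex $i$ changes the
$c$-vectors by
\begin{equation}\label{eq:c-rule}
 c_i\longmapsto-c_i,\qquad
 c_j\longmapsto c_j+\max(b_{ij},0)\,c_i\quad(j\neq i).
\end{equation}
A green sequence starts at the framed quiver and mutates only green vertices.
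It is maximal if it is finite and all vertices are red at the end. The
convention of \cite{BDP} is obtained by reversing all arrows.

We use two facts.
\begin{enumerate}
\item[(F1)] A maximal green sequence of $\Delta$ ends, up to a permutation of
the nonfrozen vertices, at the quiver $\Delta$ with an arrow $i\to i'$ for
each $i$ \cite[Proposition~2.10]{BDP}.
\item[(F2)] Suppose that a sequence of mutations returns the framed quiver of
$\Delta$ to itself up to a permutation $\nu$ of the vertices of $\Delta$.
Then it returns every quiver containing $\Delta$ as a full subquiver to
itself up to $\nu$, extended by the identity. This is Nakanishi's extension
theorem, combined with the tropical criterion for periodicity \cite{Nak}.
\end{enumerate}

\subsection{Torsion classes}

Let $\Lambda$ be the path algebra of an acyclic quiver, or the Jacobian
algebra of a triangulated surface without punctures. We regard modules as
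finite-dimensional representations of its quiver, and write $\tors\Lambda$
for the lattice of torsion classes. Green sequences of length $m$ correspond
bijectively to chains of cover relations
\[
 0=\cT_0\lessdot\cT_1\lessdot\cdots\lessdot\cT_m
\]
in $\tors\Lambda$. Each cover is labelled by a brick, whose dimension vector
is the $c$-vector of the mutated vertex, and $\cT_j$ is generated by the first
$j$ labels. The sequence is maximal exactly when $\cT_m=\md\Lambda$. See
\cite{KD,BST,DIRRT} for these statements.

Suppose that $\Lambda$ is hereditary and $\Ext^1(U,U)=0$. Put
\[
 \cT^U=\{M:\Ext^1(U,M)=0\},\qquad
 U^\perp=\{M:\Hom(U,M)=0=\Ext^1(U,M)\}.
\]
By Jasso's reduction \cite{Jasso}, the interval $[\Fac U,\cT^U]$ of
$\tors\Lambda$ is isomorphic to the lattice of torsion classes of the abelian
category $U^\perp$.

\subsection{Replacing a block}

A block is a string of consecutive mutations in a sequence.

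\begin{lemma}\label{lem:replace}
Let $J$ and $K$ be disjoint sets of vertices. Suppose that a maximal green
sequence contains a block that mutates each vertex of $J$ once and then each
vertex of $K$ once. Let $\Delta$ be the full subquiver on $J\cup K$ at the
start of the block, and assume that all its arrows go from $K$ to $J$.

Replace the block by any maximal green sequence of $\Delta$. After relabelling
the later mutations by a permutation of $J\cup K$, the result is again a
maximal green sequence. Up to this permutation, the old and the new block end
at the same quiver with the same $c$-vectors.
\end{lemma}

\begin{proof}
Let $c_i$ be the $c$-vectors at the start of the block. Each vertex of the
block is a sink of the subquiver on $J\cup K$ at the moment when it is
mutated. By \eqref{eq:c-rule}, its mutation changes no other $c$-vector on
$J\cup K$. So every $i\in J\cup K$ still has $c$-vector $c_i$ when it is
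mutated, and therefore $c_i\geq0$. The same observation, applied to the framed
quiver of $\Delta$, shows that the block is a maximal green sequence of
$\Delta$.

Let $\lambda$ be the linear map on $\Z^{J\cup K}$ sending the $i$th unit
vector to $c_i$. It sends nonzero nonnegative vectors to nonzero nonnegative
vectors. Perform any maximal green sequence of $\Delta$ simultaneously in the
framed quiver of $\Delta$ and in the large quiver. By \eqref{eq:c-rule} and
induction, the $c$-vectors on $J\cup K$ in the large quiver are the images
under $\lambda$ of those for $\Delta$. Hence every step is green in the large
quiver too.

By (F1), the two blocks take the framed quiver of $\Delta$ to the same quiver
up to a permutation. Thus (F2) applies to the first block followed by the
relabelled reverse of the second. It shows that the two blocks also have the
same effect on the large quiver, including its arrows to and from frozen
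vertices, up to that permutation. The remaining mutations are therefore green
after relabelling, and they end with all vertices red.
\end{proof}

\section{Mutations of the quivers \texorpdfstring{$\Gamma(a,b)$}{Gamma(a,b)}}
\label{sec:family}

We say that the vertices $p_v,q_v,r_v,s_v$ have types $p,q,r,s$. The types are
determined by the quiver. Indeed, type $r$ consists of the vertices with only
one incoming arrow, type $s$ of those with only one outgoing arrow, and type
$p$ of the heads of the arrows leaving type $s$. So types are defined on every
quiver isomorphic to some $\Gamma(a,b)$.

There are no arrows between vertices of the same type, and mutations at such
vertices commute. We denote by $\w P,\w Q,\w R,\w S$ the operations of
mutating all five vertices of type $p,q,r,s$, respectively.

\begin{lemma}\label{lem:table}
Each of these operations takes $\Gamma(a,b)$ to a quiver isomorphic to
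$\Gamma(a',b')$, as follows.
\[
\begin{array}{c|c|c}
 &\text{old types of the new }p,q,r,s&(a',b')\\ \hline
 \w P&q,\ p,\ r,\ s&(a,\ b-a)\\
 \w Q&q,\ p,\ r,\ s&(a,\ a+b)\\
 \w R&q,\ s,\ p,\ r&(b,\ b-a)\\
 \w S&r,\ p,\ s,\ q&(a-b,\ a)
\end{array}
\]
\end{lemma}

\begin{proof}
Consider any assignment of degrees to the arrows of \eqref{eq:base} for which
both triangles have total degree zero. Write $(\alpha_1,\beta_1,\gamma_1)$ for
the degrees along $p\to q\to r\to p$, write $(\alpha_2,\beta_2,\gamma_2)$ for
those along $p\to q\to s\to p$, and let $\varepsilon$ be the degree of
$r\to s$. By translating the indices of each type, we can arrange that
$\alpha_1=\beta_1=\beta_2=0$. This identifies the covering quiver with
\begin{equation}\label{eq:normalize}
 \Gamma(\alpha_2-\alpha_1,\ \beta_1+\varepsilon-\beta_2).
\end{equation}

The mutation of all vertices of one type can be computed on \eqref{eq:base}.
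Degrees add along composite arrows and change sign on reversed arrows, and a
$2$-cycle of total degree zero cancels. In terms of the old types, the
composite arrows and cancellations are these:
\[
\begin{array}{c|l|l}
 &\text{composite arrows and their degrees}&\text{old arrows cancelled}\\ \hline
 \w P&r\to q:\ 0,\,a;\quad s\to q:\ -a,\,0&q\to r,\quad q\to s\\
 \w Q&p\to r:\ 0,\,a;\quad p\to s:\ 0,\,a&r\to p,\quad s\to p\\
 \w R&q\to p:\ 0;\quad q\to s:\ b&p\to q\text{ of degree }0\\
 \w S&q\to p:\ -a;\quad r\to p:\ b-a&p\to q\text{ of degree }a
\end{array}
\]
After renaming the types as in the statement, we obtain the quiver
\eqref{eq:base} again, with the following degrees:
\[
\begin{array}{c|c|c|c}
 &(\alpha_1,\beta_1,\gamma_1)&(\alpha_2,\beta_2,\gamma_2)&\varepsilon\\ \hline
 \w P&(-a,\,0,\,a)&(0,\,a,\,-a)&b\\
 \w Q&(-a,\,a,\,0)&(0,\,0,\,0)&b\\
 \w R&(0,\,-a,\,a)&(b,\,-b,\,0)&0\\
 \w S&(b-a,\,a,\,-b)&(0,\,0,\,0)&0
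\end{array}
\]
Formula \eqref{eq:normalize} now gives the stated parameters.
\end{proof}

Thus every word in $\w P,\w Q,\w R,\w S$ defines a sequence of mutations of
$\Gamma(a,b)$. Words are read from left to right, and each letter refers to
the types of the quiver to which it is applied. The operation $\w Q$ turns the
vertices it mutates into vertices of type $p$, so it is undone by $\w P$.

\begin{proposition}\label{prop:first}
The word $\w{SSSSSS}$ is a maximal green sequence of $\Gamma(a,b)$, of length
$30$.
\end{proposition}

\begin{proof}
Project each $c$-vector to $\Z^4$ by adding its coordinates over each of the
four initial types. Since the entries of a $c$-vector have a common sign, the
projection determines the colour of the vertex. Initially the vertices of
types $p,q,r,s$ have projections $e_1,e_2,e_3,e_4$, the unit vectors of
$\Z^4$.

Suppose that at some stage all vertices of type $i$ have the same projection
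$x_i$, and that $x_s\geq0$. The arrows leaving type $s$ match it bijectively
with type $p$. By \eqref{eq:c-rule} and Lemma~\ref{lem:table}, the letter
$\w S$ is then green and acts by
\[
 (x_p,x_q,x_r,x_s)\longmapsto(x_r,\ x_p+x_s,\ -x_s,\ x_q).
\]
Six applications give
\[
\begin{array}{c|cccc}
 &x_p&x_q&x_r&x_s\\ \hline
 0&e_1&e_2&e_3&e_4\\
 1&e_3&e_1+e_4&-e_4&e_2\\
 2&-e_4&e_2+e_3&-e_2&e_1+e_4\\
 3&-e_2&e_1&-e_1-e_4&e_2+e_3\\
 4&-e_1-e_4&e_3&-e_2-e_3&e_1\\
 5&-e_2-e_3&-e_4&-e_1&e_3\\
 6&-e_1&-e_2&-e_3&-e_4
\end{array}
\]
The last column is nonnegative in rows $0$ to $5$, and all vertices are red in
row $6$.
\end{proof}

\section{Long sequences for alternating cycles}\label{sec:cycles}

Let $\Delta_\ell$ be the quiver with vertex set $\Z/2\ell$ and arrows
$i\to i\pm1$ for every even $i$. Mutating all sinks and then all sources is a
maximal green sequence of length $2\ell$. For the Kronecker quiver $\Delta_1$,
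the opposite order cannot be completed. We show that it can be completed when
$\ell\geq3$.

\begin{proposition}\label{prop:cycle}
Let $\ell\geq3$. The quiver $\Delta_\ell$ has maximal green sequences of
length greater than $2\ell$ of each of the following kinds.
\begin{enumerate}
\item[(a)] The sequence begins by mutating all sources of $\Delta_\ell$ and
then all sinks of $\Delta_\ell$.
\item[(b)] Read backwards from its final quiver, the sequence begins by
mutating all sinks of that quiver and then all its sources.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P_i$ and $I_i$ for the indecomposable projective and injective
representations at $i$. Mutating the even vertices and then the odd vertices
is a green sequence. By \eqref{eq:c-rule}, its $c$-vectors are $e_i$ for even
$i$ and $e_{i-1}+e_i+e_{i+1}$ for odd $i$. These are the dimension vectors of
the modules $I_i$. The sequence therefore ends at the torsion class
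$\mathcal I$ of injective representations, which is not all of
$\rep\Delta_\ell$. For (a), it suffices to find a finite chain of covers from
$\mathcal I$ to $\rep\Delta_\ell$.

Let $U=I_0$, the simple representation at the source $0$. Its projective
resolution $0\to P_1\oplus P_{-1}\to P_0\to U\to0$ gives, for every
representation $M$, an exact sequence
\begin{equation}\label{eq:ext}
 0\longrightarrow\Hom(U,M)\longrightarrow M_0\longrightarrow
 M_1\oplus M_{-1}\longrightarrow\Ext^1(U,M)\longrightarrow0.
\end{equation}
Thus $M\in U^\perp$ exactly when $M_0\to M_1\oplus M_{-1}$ is bijective.
Forgetting the vertex $0$ identifies $U^\perp$ with the category of
representations of a quiver of type $A_{2\ell-1}$. By Jasso's reduction, the
interval $[\Fac U,\cT^U]$ is finite. It contains $\mathcal I$, because
$U\in\mathcal I$ and $\Ext^1(U,\mathcal I)=0$. Hence there is a finite chain
of covers from $\mathcal I$ to $\cT^U$.

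Now let $V=P_3$, the simple representation at the sink $3$. Since $\ell\geq3$,
we have $3\neq\pm1$ in $\Z/2\ell$. So \eqref{eq:ext} gives $\Ext^1(U,V)=0$,
that is, $V\in\cT^U$. As $V$ is projective, $\cT^V=\rep\Delta_\ell$, and
therefore
\[
 \Fac V\subseteq\cT^U\subseteq\cT^V.
\]
The category $V^\perp$ consists of the representations vanishing at $3$, and
is again of type $A_{2\ell-1}$. The interval $[\Fac V,\cT^V]$ is thus finite,
and there is a finite chain of covers from $\cT^U$ to $\rep\Delta_\ell$. This
proves (a).

For (b), take a sequence as in (a) and let $\Delta'$ be its final quiver.
Reverse all arrows, including those at frozen vertices. This commutes with
mutation and exchanges green with red. By (F1), it turns the final state of
the sequence into a framed quiver of $(\Delta')^{\mathrm{op}}$. The reversed
sequence is therefore a maximal green sequence of
$(\Delta')^{\mathrm{op}}\cong\Delta_\ell$. Its final quiver is
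$\Delta_\ell^{\mathrm{op}}$, whose sinks are the sources of $\Delta_\ell$, so
it has the form (b).
\end{proof}

\section{A self-reproducing word}\label{sec:word}

We now list the replacements that can be made inside a maximal green sequence.
By Lemma~\ref{lem:replace}, a replacement does not change the isomorphism
class of the quivers after the block. Since types are intrinsic, all later
letters keep their meaning.

\begin{lemma}\label{lem:rules}
Consider a block of a maximal green sequence that starts at a quiver
isomorphic to $\Gamma(a,b)$. Each of the replacements
\begin{equation}\label{eq:pentagons}
 \w{PS}\to\w{SQR},\quad
 \w{RP}\to\w{QRR},\quad
 \w{SP}\to\w{RQS},\quad
 \w{PR}\to\w{RRQ},\quad
 \w{SS}\to\w{QSQ}
\end{equation}
gives a longer maximal green sequence. If $a\neq0$, the same holds for
\begin{equation}\label{eq:crossings}
 \w{QQ}\to X\,\w{PP},\qquad \w{QQ}\to\w{PP}\,Y,
\end{equation}
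where $X$ and $Y$ are suitable sequences of mutations, and $X$ ends at a
quiver isomorphic to $\Gamma(a,b+4a)$.

In each case, every length between those of the old and the new sequence is
also the length of a maximal green sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:table}, each left side mutates all vertices of one type $J$
and then all vertices of another type $K$. Here both types refer to the quiver
at the start of the block:
\[
\begin{array}{c|cccccc}
 &\w{PS}&\w{RP}&\w{SP}&\w{PR}&\w{SS}&\w{QQ}\\ \hline
 J&p&r&s&p&s&q\\
 K&s&q&r&r&q&p
\end{array}
\]
In every column, all arrows of the full subquiver $\Delta$ on $J\cup K$ go
from $K$ to $J$. So Lemma~\ref{lem:replace} applies.

In the first five columns, $\Delta$ is a disjoint union of five quivers of
type $A_2$. Mutating the source, the sink, and the original source again is a
maximal green sequence of $A_2$. We may therefore replace the block by the
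mutation of $K$, then $J$, then $K$. Following the types through
Lemma~\ref{lem:table} gives the five right sides of \eqref{eq:pentagons}. For
example, in the first column $K$ has type $s$, so the first letter is $\w S$.
After it $J$ has type $q$, so the second letter is $\w Q$. After $\w{SQ}$ the
set $K$ has type $r$, so the third letter is $\w R$. The length increases by
five. Making the change in only some of the five components gives the
intermediate lengths.

In the last column, $a\neq0$ generates $\Z/5$, so $\Delta\cong\Delta_5$. Its
sources have type $p$ and its sinks have type $q$. After $\w P$, the original
sinks have type $p$. Hence a sequence as in Proposition~\ref{prop:cycle}(a)
has the form $\w{PP}\,Y$.

Next insert a sequence as in Proposition~\ref{prop:cycle}(b). It ends at the
same quiver as $\w{QQ}$, up to a permutation of $J\cup K$. This quiver is
isomorphic to $\Gamma(a,b+2a)$, and $J\cup K$ is the set of its vertices of
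types $p$ and $q$. The sinks of the subquiver on $J\cup K$ have type $q$.
Undoing the last ten mutations therefore amounts to applying $\w{QQ}$ to this
quiver, which gives $\Gamma(a,b+4a)$. Since $\w P$ undoes $\w Q$, the inserted
sequence has the form $X\,\w{PP}$ with $X$ as stated.

Both inserted sequences have length greater than ten. The lengths of the
maximal green sequences of an affine quiver form an interval of integers, by
Hermes and Igusa \cite{HI}. Applying Lemma~\ref{lem:replace} to such sequences
for $\Delta_5$ gives the intermediate lengths.
\end{proof}

Put $W=\w{QQSP}$. We call an occurrence of $W$ in a maximal green sequence
\emph{good} if it starts at a quiver isomorphic to $\Gamma(1,1)$.

\begin{proposition}\label{prop:reproduce}
A maximal green sequence with a good occurrence of $W$ is transformed, by six
replacements from Lemma~\ref{lem:rules}, into a longer maximal green sequence
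with a good occurrence of $W$.
\end{proposition}

\begin{proof}
Replace the underlined block at each step:
\begin{align*}
 \underline{\w{QQ}}\,\w{SP}
 &\ \longrightarrow\ X\,\w P\,\underline{\w{PS}}\,\w P\\
 &\ \longrightarrow\ X\,\w{PSQ}\,\underline{\w{RP}}\\
 &\ \longrightarrow\ X\,\w{PS}\,\underline{\w{QQ}}\,\w{RR}\\
 &\ \longrightarrow\ X\,\w P\,\underline{\w{SP}}\,\w P\,Y\,\w{RR}\\
 &\ \longrightarrow\ X\,\underline{\w{PR}}\,\w{QSP}\,Y\,\w{RR}\\
 &\ \longrightarrow\ X\,\w{RR}\,(\w{QQSP})\,Y\,\w{RR}.
\end{align*}
The first and fourth steps use \eqref{eq:crossings}, so we must check that
$a\neq0$ there. The first step starts at $(a,b)=(1,1)$, and $X$ ends at
$(1,5)=(1,0)$. The fourth starts after $X\,\w{PS}$, and
Lemma~\ref{lem:table} gives
\[
 (1,0)\xrightarrow{\ \w P\ }(1,-1)\xrightarrow{\ \w S\ }(2,1).
\]
Both steps are therefore allowed. The new occurrence of $W$ starts after
$X\,\w{RR}$, where
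\[
 (1,0)\xrightarrow{\ \w R\ }(0,-1)\xrightarrow{\ \w R\ }(-1,-1).
\]
Negating all indices gives $\Gamma(-1,-1)\cong\Gamma(1,1)$, so this occurrence
is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the maximal green sequence $\w{SSSSSS}$ of $\Gamma=\Gamma(1,-1)$
from Proposition~\ref{prop:first}. Three applications of
$\w{SS}\to\w{QSQ}$ give
\[
 \w{QS}\,\w{QQ}\,\w S\,\underline{\w{QQ}}\,\w{SQ}.
\]
The parameters along its first five letters are
\[
 (1,-1)\xrightarrow{\ \w Q\ }(1,0)\xrightarrow{\ \w S\ }(1,1)
 \xrightarrow{\ \w{QQ}\ }(1,3)\xrightarrow{\ \w S\ }(-2,1).
\]
Since $-2\neq0$, we may replace the underlined block by $\w{PP}\,Y$. The result
is the maximal green sequence
\[
 \w{QS}\,(\w{QQSP})\,\w P\,Y\,\w{SQ},
\]
in which the displayed occurrence of $W$ is good.

Now apply Proposition~\ref{prop:reproduce} repeatedly. We obtain an infinite
succession of maximal green sequences of $\Gamma$. The first has length $30$,
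and each is obtained from the previous one by a replacement from
Lemma~\ref{lem:rules}. Their lengths increase strictly, and by the last
assertion of that lemma no length is skipped. Hence every $L\geq30$ occurs.

A maximal green sequence of length $L$ gives a maximal chain of length $L$ in
$\tors A$. Its $L+1$ torsion classes correspond to distinct chambers. As $L$
is unbounded, infinitely many chambers occur.
\end{proof}

\section{Other marked surfaces}\label{sec:surfaces}

We deduce Theorem~\ref{thm:surfaces} by attaching further pieces to $\Sigma$.
Let $E$ be a set of boundary segments of $\Sigma$. Glue a triangle along each
segment in $E$, so that the elements of $E$ become arcs. Let $\Gamma_E$ be the
quiver of the resulting triangulation. It contains $\Gamma$ as a full
subquiver. Each new vertex $e\in E$ lies on an oriented triangle
$r_v\to s_{v-1}\to e\to r_v$ and meets no other arrows.

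\begin{lemma}\label{lem:attach}
The quiver $\Gamma_E$ has maximal green sequences of all sufficiently large
lengths.
\end{lemma}

\begin{proof}
Let $A_E$ be the Jacobian algebra of this triangulation. It is
finite-dimensional and gentle, and its modules vanishing on $E$ form a Serre
subcategory $\mathcal S$ equivalent to $\md A$. The interval $[0,\mathcal S]$
of $\tors A_E$ is thus $\tors A$. By Theorem~\ref{thm:main}, there are chains
of covers from $0$ to $\mathcal S$ of every length at least $30$. It suffices
to show that $[\mathcal S,\md A_E]$ is finite, since we can then append one
fixed chain of covers to all of them.

The torsion-free class corresponding to $\mathcal S$ consists of the modules
whose socle is supported on $E$. Every indecomposable $A_E$-module is a string
or a band module \cite{BR}. If its walk contains two consecutive arrows
pointing towards a common vertex, then these arrows are distinct and that
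vertex contributes to the socle. This cannot happen at a vertex of $E$, which
is the head of only one arrow. So an indecomposable module with socle
supported on $E$ is a string module given by at most two nonzero paths with a
common starting point. There are finitely many such modules. Hence there are
only finitely many torsion-free classes contained in this one, and
$[\mathcal S,\md A_E]$ is finite.
\end{proof}

We need two further known results. The quiver of a triangulated surface with
nonempty boundary has a maximal green sequence \cite{Mills}. If the vertices
of a quiver are divided into two parts, and all arrows between the parts point
in the same direction, then maximal green sequences of the two full subquivers
concatenate, in a suitable order, to a maximal green sequence of the whole
quiver \cite{CL}.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $e$ be a boundary segment of $\Sigma$; it is a whole boundary circle.
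Let $D$ be a marked surface having a boundary circle with $m+1\geq2$ marked
points, and glue $e$ to one segment of that circle. The two circles are
replaced by one circle with $m$ marked points. The genera add, and the other
boundary components and the punctures are retained.

It follows that $S$ is obtained from $\Sigma$ by gluing surfaces $D_e$ along a
set $E$ of boundary segments. One of them carries the additional genus,
boundary components and punctures of $S$, if there are any. The others are
polygons with at least three vertices, which supply the additional marked
points.

Triangulate each $D_e$ so that $e$ and an adjacent boundary segment are two
sides of one triangle. Together with the triangulation of $\Sigma$, this gives
a triangulation of $S$. Its quiver consists of $\Gamma_E$ and the quivers of
the surfaces $D_e$. The arrows joining the quiver of $D_e$ to the rest all
come from the chosen triangle, so they all end at $e$ or all start at $e$.

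Fix a maximal green sequence for the quiver of each $D_e$, and attach these
quivers one at a time. Each maximal green sequence of $\Gamma_E$ then extends
to one for the triangulation of $S$, and its length increases by a constant.
Lemma~\ref{lem:attach} completes the proof.
\end{proof}

\end{document}
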